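# The Order and the Asymptotics of the Supremum of Random Dirichlet Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We find the order of the expected supremum of $\sum\varepsilon_n n^{-\sigma-it}$, where the sum runs over the integers $n\le N$ with no prime factor above $p_\tau$, uniformly in $N$ and $\tau$. This closes all the gaps in the estimates of Lifshits and Weber. One parameter $\kappa$ governs the answer. We obtain asymptotic formulas when $\kappa\to0$ and when $\kappa\to\infty$; in particular the Halász–Queffélec estimate becomes an asymptotic equality. In the window between these regimes, the constant for Steinhaus coefficients is given by a Parisi formula.*

## 1. Introduction and main results

The growth of $\sup_{t\in\mathbf R}|\sum_{n\le N}d_nn^{-it}|$ determines the abscissa of uniform convergence of the series $\sum d_nn^{-s}$, and has been studied since Bohr (see [Q], [KQ]). Bohr also showed how to move the question to a torus. Let $p_1<p_2<\dots$ be the primes and $\mathbf T$ the unit circle. For $n=\prod_{j\le\tau}p_j^{a_j(n)}$ and $z\in\mathbf T^\tau$, put $\chi_z(n)=\prod z_j^{a_j(n)}$. By Kronecker's theorem, a Dirichlet polynomial supported on such integers has the same supremum over $t\in\mathbf R$ as over $z\in\mathbf T^\tau$ when $n^{-it}$ is replaced by $\chi_z(n)$.

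Let $(\varepsilon_n)$ be independent Rademacher variables. Unless stated otherwise, our results also hold for Steinhaus variables, that is, variables uniform on $\mathbf T$. Let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1)=1$. Fix $0\le\sigma<1/2$. For $y=p_\tau\le N$ put
$$S=\{n\le N:P^+(n)\le y\},\qquad Q(z)=\sum_{n\in S}\varepsilon_nn^{-\sigma}\chi_z(n),$$
$$M=\mathbf E\sup_{t\in\mathbf R}\Big|\sum_{n\in S}\varepsilon_nn^{-\sigma-it}\Big|=\mathbf E\sup_{z\in\mathbf T^\tau}|Q(z)|.$$
Omitting $n=1$, as in [LW1], affects none of the theorems. As usual, $\Psi(x,y)$ counts the $n\le x$ with $P^+(n)\le y$, and $\rho$ is Dickman's function. Implied constants may depend on $\sigma$.

For $\tau=\pi(N)$, Halász ($\sigma=0$) and Queffélec proved that $M\asymp N^{1-\sigma}/\log N$; see [Q]. Lifshits and Weber [LW1, Theorem 1.1] proved
$$N^{1/2-\sigma}\Big(\frac{\tau}{\log\tau}\cdot\frac{\Psi(N/y,p_{\tau/2})}{N/y}\Big)^{1/2}\ll M\ll N^{1/2-\sigma}\tau^{1/2},\tag{1.1}$$
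and showed that the lower bound is sharp for $\tau\ge N^{1/2}$. For $\tau>\exp\{(\log\log N)^2\}$ they also inserted the factor $(\Psi(N/y^2,y)y^2/N)^{1/2}$ in the upper bound. Weber [W] extended the sharp range to $\tau\ge(N\log\log N/\log N)^{1/2}$. Below that range he replaced $\tau$ by $\tau\log\log\tau/\log\tau$ in the upper bound of (1.1), and left the order of $M$ open.

Put
$$u=\frac{\log N}{\log y},\qquad V=\sum_{n\in S}n^{-2\sigma},\qquad \kappa_0=\frac{u\log(u+1)}{\log y}+\frac{u^2}{\tau}.$$
Let $\kappa=\kappa_0$ if $\sigma=0$, and $\kappa=\min(\kappa_0,\tau y^{-2\sigma})$ if $\sigma>0$.

**Theorem 1.1.** *Let $0\le\sigma<1/2$. For all $N\ge2$ and $1\le\tau\le\pi(N)$,*
$$M\asymp\big(V\,\tau\log(1+\kappa)\big)^{1/2}.$$

The next result gives the constants. Limits are taken along any sequence of pairs $(N,\tau)$ with $N\to\infty$.

**Theorem 1.2.** *a) If $N/y\to\lambda\in[1,\infty)$, then $M\sim c_\sigma(\lambda)N^{1-\sigma}/\log N$, where*
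$$c_\sigma(\lambda)=\sup_f\int_0^{1/\lambda}\mathbf E\Big|\sum_{m\le1/x}\varepsilon_mf(m)m^{-\sigma}\Big|\,\frac{dx}{x^{\sigma}}$$
*and $f$ runs over the completely multiplicative functions of modulus one.*

*b) If $N/y\to\infty$ and $\kappa\to0$, then*
$$M\sim\Big(\frac{\pi\rho(u-1)}{1-2\sigma}\Big)^{1/2}N^{1/2-\sigma}\Big(\frac{\tau}{\log\tau}\Big)^{1/2}.$$

*c) If $\kappa\to\infty$, then $M\sim\big(\tfrac12V\tau\log\kappa\big)^{1/2}$.*

**Sharpness of the earlier bounds.** Three cases illustrate these results.

*Case I: $\log y\ge(\log N\log\log N)^{1/2}$.* Here $\kappa$ is bounded and the lower bound in (1.1) is the true order. In particular both logarithmic gaps of [LW1] disappear. Part a) with $\lambda=1$ gives the constant in the Halász–Queffélec theorem.

*Case II: $\sigma=0$ and $\log y\le(\log N)^{1/2-\eta}$, with $\eta>0$ fixed.* Here $M\asymp_\eta(\Psi(N,y)\,\tau\log\log N)^{1/2}$ for large $N$, so the Kahane–Salem–Zygmund bound [K] is the true order. For $\tau=1$, part c) is the mean form of Halász's theorem [Ha] on random trigonometric polynomials.

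*Case III: $\sigma>0$, $\tau\le\log N$ and $\tau\to\infty$.* Rankin's trick gives $V\sim\Pi:=\prod_{p\le y}(1-p^{-2\sigma})^{-1}$, so
$$M\sim\big((\tfrac12-\sigma)\,\Pi\,\tau\log\tau\big)^{1/2}.$$
This improves the upper bound of [W] for $\tau=o(\log N)$. The lower bound $\Pi^{1/2}\tau^{1-\sigma}(\log\tau)^{-\sigma}$ stated for that range in the arXiv version of [W] cannot hold. For $\tau\asymp(\log N)^{1/2}$ it already exceeds the Kahane–Salem–Zygmund bound.

**Rudin–Shapiro polynomials and the critical window.** The polynomials that give the optimal exponent in the Rudin–Shapiro (Sidon constant) problem have $\log y\sim(\frac12\log N\log\log N)^{1/2}$; see [Br], [DFOOS]. For this choice $\kappa\to1$, so it falls exactly between parts b) and c). We now describe this window.

Let $\Gamma$ be the set of nonnegative nondecreasing step functions on $[0,1)$. Suppose $\gamma=\gamma_l$ on $[c_{l-1},c_l)$, where $0=c_0<\dots<c_r=1$. For a Lipschitz function $f$ on $\mathbf R^2$, set $f_r=f$ and
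$$f_{l-1}(x)=\gamma_l^{-1}\log\mathbf E\exp\big(\gamma_lf_l(x+\sqrt{c_l-c_{l-1}}\,g)\big),\qquad T_\gamma f=f_0(0).$$
Here $g$ is standard Gaussian in $\mathbf R^2$, and the operation is read as an expectation when $\gamma_l=0$. Put $\varphi_\gamma(a)=T_\gamma(a|\cdot|)-\frac{a^2}2\int_0^1\gamma$ and
$$\mathcal P(k)=\frac1{\sqrt2}\inf_{\gamma\in\Gamma}\Big\{\int_0^1\varphi_\gamma\big(\sqrt{k/x}\big)\,dx+\frac12\int_0^1\gamma(c)\log\frac1c\,dc\Big\}.$$
This is a zero-temperature Parisi functional, of the type introduced in [AC].

**Theorem 1.3.** *Let $\tau\to\infty$ and $\kappa\to k\in(0,\infty)$. For Steinhaus coefficients, $M\sim\mathcal P(k)\sqrt{V\tau}$. For Rademacher coefficients,*
$$\mathcal P(k)-o(1)\le M/\sqrt{V\tau}\le\sqrt2\,\mathcal P(k)+o(1).$$

Thus, for $\tau\to\infty$, the asymptotics are complete in the Steinhaus case. For Rademacher coefficients we have not determined the constant in the window. That question leads to a non-convex vector spin glass, a class of models treated recently in [CHI].

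Theorems 1.1 and 1.2 use no spin glass theory. For Dudley's theorem, the Sudakov–Fernique inequality and Gaussian concentration we refer to [LT].

## 2. Proof of the upper bound in Theorem 1.1

We use metric entropy, as in [LW1]. The metric is translation invariant, so it suffices to bound the Haar measure $\mu$ of a ball, as in [MP]. We show that most of a suitable box lies in the ball. This avoids the cross terms that cause the losses in [LW1] and [W].

*Step 1. Known facts on integers without large prime factors.* Let $\zeta(s,y)=\prod_{p\le y}(1-p^{-s})^{-1}$. The function $x^s\zeta(s,y)$, $s>0$, attains its minimum at the solution $\alpha=\alpha(x,y)$ of $\sum_{p\le y}\log p/(p^\alpha-1)=\log x$. This solution decreases with $x$.

Let $x\ge y\ge2$ and $w=\log x/\log y$. By [HT, Lemma 2],
$$\alpha\log y\gg1,\quad y^{1-\alpha}\asymp w\log(w+1)\quad(y>\log x);\qquad \alpha\log y\asymp\frac y{\log x}\quad(y\le\log x).\tag{2.1}$$
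In particular $y^\alpha\ll y$. By [HT, Theorems 1 and 2], for large $w$ and $y$,
$$\Psi(x,y)\asymp\frac{x^\alpha\zeta(\alpha,y)}{\alpha\sqrt{\phi_2}},\qquad\phi_2:=\sum_{p\le y}\frac{p^\alpha\log^2p}{(p^\alpha-1)^2}\asymp\Big(1+\frac{\log x}y\Big)\log x\log y.\tag{2.2}$$
By [BT, Théorème 2.4],
$$\Psi(x/d,y)\ll d^{-\alpha}\Psi(x,y)\qquad(d\ge1).\tag{2.3}$$
By [Hi], for large $x$ and $\log y\ge(\log\log x)^2$,
$$\Psi(x,y)=x\rho(w)\big(1+O(\log(w+1)/\log y)\big).\tag{2.4}$$
Finally, by [T, Chapter III.5], for $w\ge1$,
$$\rho(w-1)/\rho(w)\asymp w\log(w+1),\qquad|\rho'(w)/\rho(w)|\ll\log(w+1),\tag{2.5}$$
and $\rho(w-1)/\rho(w)\sim w\log w$ as $w\to\infty$.

*Step 2. A random integer.* Let $\mathbf n$ take the value $n\in S$ with probability $n^{-2\sigma}/V$. From now on
$$\alpha=\alpha(N,y),\qquad\beta=\max(\alpha,2\sigma),\qquad v_p=p^{-\beta}(1-p^{-\beta})^{-2}.$$

**Lemma 2.1.** *We have $\mathbf P(d\mid\mathbf n)\ll d^{-\beta}$ for all $d\ge1$, and $\tau v_y\asymp\kappa$. For $j\le\tau$,*
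$$\mathbf E\,a_j(\mathbf n)^2\ll v_{p_j}\ll\frac\kappa\tau\Big(\frac\tau j\Big)^{3/2}.$$

*Proof.* Clearly $\mathbf P(d\mid\mathbf n)\le d^{-2\sigma}$. Also $\Psi(x/d,y)\ll d^{-\alpha}\Psi(x,y)$ for all $1\le x\le N$. For $x\ge y$ this follows from (2.3) and $\alpha(x,y)\ge\alpha$. For $x<y$, the left side is at most $\Psi(x,y)/d$ and vanishes when $d>y$, and we use $y^\alpha\ll y$. Partial summation gives $\mathbf P(d\mid\mathbf n)\ll d^{-\alpha}$.

By (2.1) and $y\asymp\tau\log y$, the quantity $\tau y^{-\alpha}(1-y^{-\alpha})^{-2}$ has the order of the first term of $\kappa_0$ when $y>\log N$, and of the second otherwise. The ratio of the second term to the first has order
$$\frac{u/\log(u+1)}{\tau/\log(\tau+1)}.$$
So in each case the term obtained has the order of $\kappa_0$. Since $y^{-s}(1-y^{-s})^{-2}$ decreases in $s$, we get $\tau v_y\asymp\kappa$.

For $p=p_j$ we have $\mathbf E\,a_j(\mathbf n)^2=\sum_{r\ge1}(2r-1)\mathbf P(p^r\mid\mathbf n)\ll v_p$. As $(1-e^{-s})/s$ decreases and $y^\beta\ll y$,
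$$\frac{v_p}{v_y}\le\Big(\frac yp\Big)^\beta\Big(\frac{\log y}{\log p}\Big)^2\ll\frac\tau j\Big(1+\log\frac\tau j\Big)^3\ll\Big(\frac\tau j\Big)^{3/2}.\qquad\square$$

*Step 3. Entropy.* For finitely many weights $c_n\ge0$ on integers with $P^+(n)\le y$, put
$$\Delta_c(z,\tilde z)^2=\sum_nc_n^2|\chi_z(n)-\chi_{\tilde z}(n)|^2,\qquad s_j^2=\sum_nc_n^2a_j(n)^2.$$

**Lemma 2.2.** *Let $0<t_j\le\pi$, $r>0$ and $\sum t_j^2s_j^2\le r^2$. Every open $\Delta_c$-ball of radius $r$ has measure at least $\frac23\prod(t_j/\pi)$. Hence $\frac32\prod(\pi/t_j)$ balls of radius $2r$ suffice to cover $\mathbf T^\tau$.*

*Proof.* Let $z_j=e^{i\theta_j}$, with the $\theta_j$ independent and uniform on $[-t_j,t_j]$. Then
$$\mathbf E\,\Delta_c(z,1)^2\le\sum_nc_n^2\,\mathbf E\Big(\sum_ja_j(n)\theta_j\Big)^2\le r^2/3.$$
Markov's inequality gives the first claim. The second follows by considering a maximal $2r$-separated set. $\square$

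**Proposition 2.3.** *If $X$ is a continuous real centered process with subgaussian increments with respect to $\Delta_c$, then $\mathbf E\sup X\ll\sum_js_j$. In particular,*
$$\mathbf E\sup_z\Big|\sum_n\varepsilon_nc_n\chi_z(n)\Big|\ll c_1+\sum_js_j.\tag{2.6}$$

*Proof.* Relabel so that $s_j$ is nonincreasing, and put $s_j=0$ for $j>\tau$. For $m\ge0$, apply Lemma 2.2 with $t_j=\pi\min(1,j2^{-m})^2$. The torus is covered by $\frac32\exp(2^{m+1})$ balls of radius $2r_m$, where
$$r_m=\pi\sum_{l\ge0}\min(1,4^{l+1-m})\,2^{l/2}s_{2^l}.$$
Its diameter is at most $2r_0$. Dudley's theorem gives
$$\mathbf E\sup X\ll\sum_m2^{m/2}r_m\ll\sum_l2^ls_{2^l}\ll\sum_js_j.$$
For (2.6), apply this to the real and imaginary parts, and note that $\sum_{n\ge2}c_n^2\le\sum_j s_j^2$. $\square$

*Step 4. Conclusion.* For $c_n=n^{-\sigma}$ on $S$, Lemma 2.1 gives
$$s_j\ll(V\kappa/\tau)^{1/2}(\tau/j)^{3/4}.\tag{2.7}$$
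Since $V\tau\kappa\gg1$, (2.6) yields $M\ll(V\tau\kappa)^{1/2}$. This settles the case $\kappa\le1$.

Let $\Delta=\Delta_c/\sqrt V$ and $0<\eta\le2$. Apply Lemma 2.2 with $t_j=c\eta(1+\kappa)^{-1/2}j/\tau$, where $c$ is a small constant. We obtain
$$\mu\{z:\Delta(z,1)<\eta\}\ge\big(c'\eta/\sqrt{1+\kappa}\big)^\tau.\tag{2.8}$$
Dudley's theorem now gives, for Gaussian coefficients as well,
$$\mathbf E\sup_{\Delta(z,\tilde z)\le\eta}|Q(z)-Q(\tilde z)|\ll\eta\Big(V\tau\log\frac{C(1+\kappa)}\eta\Big)^{1/2}.\tag{2.9}$$
Taking $\eta=2$ and using $\mathbf E|Q(1)|\le\sqrt V$ settles the case $\kappa\ge1$. $\square$

## 3. Proof of the lower bound in Theorem 1.1

It suffices to prove the bound along some subsequence of any given sequence of pairs $(N,\tau)$. If $\tau$ and $\kappa$ are both bounded, then $M\ge\|Q\|_{L^2(\mu)}=\sqrt V$ is enough. Two cases remain: $\tau\to\infty$ with $\kappa$ bounded, and $\kappa\to\infty$.

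Fix $0<\delta<1$. When $\tau\to\infty$, a *$\delta$-block* is a set $B=\{p_j:\tau'<j\le\tau\}$ with $\tau'\sim\delta\tau$. We put $y'=p_{\tau'}$, so that $y'\sim\delta y$. We write $z=(z',z'')$, where $z''$ collects the coordinates indexed by $B$. Let $n_B$ be the largest divisor of $n$ composed of primes of $B$, and $\Omega_B(n)$ the number of its prime factors, with multiplicity. Let $V(x,Y)$ be the sum of $n^{-2\sigma}$ over the $n\le x$ with $P^+(n)\le Y$.

**Lemma 3.1.** *Let $\tau\to\infty$ and $\kappa\le\log y$. Then $u\ll\log^2y$, $\kappa\sim u\log(u+1)/\log y$, $\beta=\alpha\to1$ and $\sum_{p\in B}p^{-\beta}\ll_\delta\kappa$. For $Y\in\{y,y'\}$ and $1\le x\le N$,*
$$V(x,Y)\asymp x^{-2\sigma}\Psi(x,Y)\asymp x^{1-2\sigma}\rho\Big(\frac{\log x}{\log Y}\Big).$$
*If $x\to\infty$, the ratio of the first expression to the third tends to $1/(1-2\sigma)$. For $p\in B$,*
$$\rho\big(\log(N/p)/\log y'\big)=\rho(u-1)\,e^{O_\delta(\kappa)}.\tag{3.1}$$

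*Proof.* Eventually $\tau y^{-2\sigma}>\log y$, so $\kappa=\kappa_0$. The first assertions then follow from (2.1) and Lemma 2.1.

By (2.4) and (2.5), the ratio $\Psi(sx,Y)/\Psi(x,Y)$ is $\ll s^{1-o(1)}$ uniformly for $0<s\le1$. For fixed $s$ it tends to $s$ if $x\to\infty$. Insert this in
$$V(x,Y)=x^{-2\sigma}\Big(\Psi(x,Y)+2\sigma\int_0^1\Psi(sx,Y)s^{-2\sigma-1}ds\Big).$$
Finally, $\log(N/p)/\log y'=u-1+O_\delta(u/\log y)$, so (2.5) gives (3.1). $\square$

**Bounded $\kappa$.** Here we use the argument of [LW1]. The terms of $Q$ with $\Omega_B(n)=1$ form the polynomial
$$Q_1(z)=\sum_{p\in B}z_pY_p(z'),\qquad Y_p(z')=\sum_{m\le N/p,\ P^+(m)\le y'}\varepsilon_{pm}(pm)^{-\sigma}\chi_{z'}(m).$$
The other terms are centered and independent of $Q_1$. So by Jensen's inequality,
$$M\ge\mathbf E\sup_{z'}\sum_{p\in B}|Y_p(z')|\ge\sup_{z'}\sum_{p\in B}\mathbf E|Y_p(z')|.\tag{3.2}$$
Take $\delta=1/2$. Khintchine's inequality, Lemma 3.1 and (2.5) give
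$$M\gg e^{-O(\kappa)}N^{1/2-\sigma}\rho(u-1)^{1/2}\,\tau y^{-1/2}\asymp e^{-O(\kappa)}(V\tau\kappa)^{1/2},$$
as required.

**Large $\kappa$.** Put $K(z)=\mathbf E\chi_z(\mathbf n)$ and $\iota=\mathbf E\varepsilon_n^2\in\{0,1\}$. For $\omega,\tilde\omega\in\mathbf T$,
$$\mathbf E\big[\Re(\omega Q(z))\,\Re(\tilde\omega Q(\tilde z))\big]=\frac V2\,\Re\big[\omega\bar{\tilde\omega}K(z\bar{\tilde z})+\iota\,\omega\tilde\omega K(z\tilde z)\big].\tag{3.3}$$
The main point is that (2.8) is essentially sharp.

**Proposition 3.2.** *If $\kappa\to\infty$ and $\eta>0$ is fixed, then $\mu\{|K|>\eta\}\le\kappa^{-(1/2-o(1))\tau}$.*

*Proof.* Note that $u\to\infty$. If $\tau$ is constant, then $\sigma=0$, $\kappa\asymp u^2$ and $\int|K|^2d\mu=1/V\le(\tau/u)^\tau$. This suffices.

So let $\tau\to\infty$. Fix a $\delta$-block $B$ and put $\zeta_B=\prod_{p\in B}(1-p^{-\beta})^{-1}$. We claim that there is an event $A$, depending on $\mathbf n$, such that $\mathbf P(A)\to1$ and, for all $d$,
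$$\mathbf P(A,\ \mathbf n_B=d)\le L\,d^{-\beta}/\zeta_B,\qquad L=\kappa^{O(1)}.\tag{3.4}$$

Suppose first that $\kappa>\log y$, and let $A$ be the whole space. Define $x\le N$ by $\alpha(x,y)=\beta$. Either $x=N$, or $\beta=2\sigma$ and $\log x\gg y^{1-2\sigma}$. In both cases (2.2) applies and $x^{\beta-2\sigma}=N^{\beta-2\sigma}$. With $W=\beta\sqrt{\phi_2}$ we get
$$V\ge x^{-2\sigma}\Psi(x,y)\gg N^{\beta-2\sigma}\zeta(\beta,y)/W.$$
Hence $\mathbf P(\mathbf n=n)\ll Wn^{-\beta}/\zeta(\beta,y)$. Summing over the $n$ with $n_B=d$ gives (3.4) with $L\ll W$.

It remains to bound $W$. We have $W\ll\log N$ by (2.2), and $W^2\le\tau$ because $s^2e^s\le(e^s-1)^2$. If $\kappa=\kappa_0$, then $\log N\ll\kappa\log^2y\le\kappa^3$. If $\kappa=\tau y^{-2\sigma}$, then $\tau\le\kappa^{O(1)}$. So $W\le\kappa^{O(1)}$.

Suppose next that $\kappa\le\log y$, and let $A=\{\mathbf n_B\le\sqrt N\}$. Outside $A$ we have $\Omega_B(\mathbf n)>u/2$, whereas $\mathbf E\,\Omega_B(\mathbf n)\ll_\delta\kappa=o(u)$. So $\mathbf P(A)\to1$. For $d\le\sqrt N$ composed of primes of $B$, Lemma 3.1 gives
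$$\mathbf P(\mathbf n_B=d)=d^{-2\sigma}V(N/d,y')/V\ll\Psi(N/d,y')/\Psi(N,y).$$
Apply (2.2) to both counts. Both denominators have order $(\log N\log y)^{1/2}$. By minimality, the numerator for $\Psi(N/d,y')$ is at most $(N/d)^\beta\zeta(\beta,y')$. This gives (3.4) with $L\ll1$.

Now let $K_A(z)=\mathbf E[\chi_z(\mathbf n)1_A]$, so that $K_A=K+o(1)$ uniformly. By orthogonality, $\int|K_A|^{2m}d\mu$ is the probability that $2m$ independent copies of $\mathbf n$ all satisfy $A$ and that $\mathbf n_1\cdots\mathbf n_m=\mathbf n_{m+1}\cdots\mathbf n_{2m}$. Retain only the equality of the $B$-parts, and use (3.4):
$$\int|K_A|^{2m}d\mu\le L^{2m}\prod_{p\in B}\int_0^{2\pi}\Big|\frac{1-p^{-\beta}}{1-p^{-\beta}e^{i\theta}}\Big|^{2m}\frac{d\theta}{2\pi}.$$
The integrand equals $(1+4v_p\sin^2\frac\theta2)^{-m}$, which is at most $(1+4mv_y\sin^2\frac\theta2)^{-1}$. The mean of this last function is $(1+4mv_y)^{-1/2}$.

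Take $m=\lceil\tau/\log\kappa\rceil$. Then $mv_y\gg\kappa/\log\kappa$, and
$$\mu\{|K|>\eta\}\le(2L/\eta)^{2m}(c\kappa/\log\kappa)^{-|B|/2}\le\kappa^{-(1-\delta-o(1))\tau/2}.$$
Since $\delta$ is arbitrary, the proof is complete. $\square$

Let $G$ be the polynomial $Q$ with each $\varepsilon_n$ replaced by a centered Gaussian variable with the same covariance in $\mathbf R^2$. The next lemma is Lindeberg's method, in the form used in [C1].

**Lemma 3.3.** *For any $J\ge2$ points $(\omega_i,z^{(i)})\in\mathbf T\times\mathbf T^\tau$,*
$$\big|\mathbf E\max_i\Re\,\omega_iQ(z^{(i)})-\mathbf E\max_i\Re\,\omega_iG(z^{(i)})\big|\ll V^{1/3}(\log J)^{2/3}.$$

*Proof.* Replace $\max x_i$ by $b^{-1}\log\sum e^{bx_i}$, at a cost of $b^{-1}\log J$. The third derivatives of the resulting function in $\varepsilon_n$ are $O(b^2n^{-3\sigma})$. Exchanging the variables one at a time therefore costs $O(b^2V)$. Optimize in $b$. $\square$

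Counting products of $r$ distinct primes, we find $V\ge\binom\tau ry^{-2\sigma r}$ for $r\le u$. Hence
$$V/\tau^C\to\infty\ \text{ for every fixed } C,\quad\text{if }\tau\to\infty\text{ and }u\to\infty.\tag{3.5}$$
It follows that $\tau\log\kappa=o(V)$ when $\kappa\to\infty$. Indeed, $\kappa\le\tau$ if $\sigma>0$, while $\kappa\ll u^2\le V^2$ if $\sigma=0$.

Now fix a small $\eta>0$ and let $J=\lfloor\kappa^{(1/2-\eta)\tau}\rfloor$. Choose $z^{(1)},\dots,z^{(J)}$ successively so that $|K|\le\eta$ at all the points $z^{(i)}\overline{z^{(l)}}$ with $i\ne l$, and at all the points $z^{(i)}z^{(l)}$. This is possible because squaring preserves $\mu$, so each new point must avoid a set of measure at most $(2J+1)\mu\{|K|>\eta\}<1$.

By (3.3), the variables $\Re G(z^{(i)})$ have squared $L^2$-distances at least $(1-3\eta)V$. By the Sudakov–Fernique inequality, their expected maximum is at least $(1-o(1))((1-3\eta)V\log J)^{1/2}$. Apply Lemma 3.3 and let $\eta\to0$:
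$$M\ge(1-o(1))\big(\tfrac12V\tau\log\kappa\big)^{1/2}\qquad(\kappa\to\infty).\tag{3.6}$$
Theorem 1.1 is proved. $\square$

## 4. Proof of Theorem 1.2

*Step 1. A reduction for small $\kappa$.* In cases a) and b) we have $\kappa\to0$ and $\tau\to\infty$. Put $M_0=(V\tau\kappa)^{1/2}$, which tends to infinity. Fix a $\delta$-block $B$. We show that (3.2) is nearly an equality:
$$M=\sup_{z'}\sum_{p\in B}\mathbf E|Y_p(z')|+O(\delta^{1/4}M_0)+o(M_0).\tag{4.1}$$
Write $Q=Q_0+Q_1+Q_2$ according as $\Omega_B(n)$ is $0$, $1$, or at least $2$.

The polynomial $Q_0$ depends only on $z'$. So (2.6) and (2.7) give $\mathbf E\sup|Q_0|\ll1+\delta^{1/4}M_0$.

For $Q_2$, let $\Sigma=\sum_{q\in B}q^{-\beta}$, which tends to $0$. Suppose $p^r\mid n$ and $\Omega_B(n)\ge2$. Then either $p^rq\mid n$ for some $q\in B$, or $p\in B$ and $r\ge2$. Lemma 2.1 therefore gives
$$\mathbf E\big[a_j(\mathbf n)^2;\ \Omega_B(\mathbf n)\ge2\big]\ll\Sigma\,v_{p_j}.$$
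By (2.6), $\mathbf E\sup|Q_2|\ll\Sigma^{1/2}M_0=o(M_0)$.

Finally, $\sup|Q_1|=\sup_{z'}\sum_p|Y_p(z')|$. Consider the centered process
$$X(z')=\sum_{p\in B}\big(|Y_p(z')|-\mathbf E|Y_p(z')|\big).$$
Its summands are independent, and the increments of $|Y_p|$ are dominated by those of $Y_p$. So $X$ has subgaussian increments with respect to the restriction of $\sqrt V\Delta$ to $\mathbf T^{\tau'}$. Proposition 2.3 gives $\mathbf E\sup X\ll\sum_{j\le\tau'}s_j\ll\delta^{1/4}M_0$. This proves (4.1).

*Step 2. Part a).* Here $M_0\asymp N^{1-\sigma}/\log N$. For $p\in B$ the ratio $N/p$ is bounded, so the condition $P^+(m)\le y'$ in $Y_p$ is void. By the prime number theorem, uniformly in $f=\chi_{z'}$,
$$\sum_{p\in B}\mathbf E|Y_p(z')|=\frac{N^{1-\sigma}}{\log N}\Big(\int_{\delta/\lambda}^{1/\lambda}\mathbf E\Big|\sum_{m\le1/x}\varepsilon_mf(m)m^{-\sigma}\Big|\frac{dx}{x^\sigma}+o(1)\Big).$$
The integrand is $O(x^{-1/2})$. Letting $\delta\to0$ gives a).

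*Step 3. Part b).* Here $V(N/p,y')\to\infty$ uniformly for $p\in B$. So each term of $Y_p$ carries a vanishing share of its variance. Put $s=|\mathbf EY_p^2|/\mathbf E|Y_p|^2$. The central limit theorem gives, uniformly in $p$ and $z'$,
$$\frac{\mathbf E|Y_p(z')|}{\|Y_p\|_2}=\mathbf E\Big(\frac{1+s}2g_1^2+\frac{1-s}2g_2^2\Big)^{1/2}+o(1),$$
where $g_1,g_2$ are independent standard Gaussian variables.

The expectation on the right is an even concave function of $s$. Its maximum is $\sqrt\pi/2$, attained at $s=0$. By orthogonality, the mean of $s^2$ over $z'$ is at most $1/V(N/p,y')=o(1)$. Hence the supremum in (4.1) is asymptotic to $\frac{\sqrt\pi}2\sum_{p\in B}\|Y_p\|_2$.

By Lemma 3.1,
$$\|Y_p\|_2^2\sim\frac{N^{1-2\sigma}\rho(u-1)}{(1-2\sigma)\,p}.$$
Also $\sum_{p\in B}p^{-1/2}\sim2(1-\sqrt\delta)(\tau/\log\tau)^{1/2}$, and $M_0$ has the order of the claimed asymptotic. Letting $\delta\to0$ gives b).

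*Step 4. Part c).* In view of (3.6), only the upper bound is needed. Let $Z$ be a maximal $\eta$-separated set for $\Delta$. By (2.8), $|Z|\le\kappa^{(1/2+o(1))\tau}$. By (2.9), restricting the supremum to $Z$ costs $O(\eta\sqrt{V\tau\log\kappa})$ for large $\kappa$.

Call $z\in Z$ exceptional if $|K(z^2)|>2\eta$. We have $|K(z^2)-K(\tilde z^2)|\le2\Delta(z,\tilde z)$. So the disjoint open balls of radius $\eta/2$ about the exceptional points lie in the set $\{z:|K(z^2)|>\eta\}$. By Proposition 3.2 and (2.8), there are at most $\kappa^{o(\tau)}$ exceptional points.

Each variable $X=\Re\,\omega Q(z)$ satisfies $\mathbf Ee^{tX}\le\exp(t^2\mathbf EX^2/2)$. By (3.3), its variance is at most $V$, and at most $(1+2\eta)V/2$ if $z$ is not exceptional. Moreover $|Q|\le(1+\eta)\max_\omega\Re\,\omega Q$, where $\omega$ runs over a finite set depending only on $\eta$. The usual bound for a maximum of subgaussian variables gives
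$$\mathbf E\max_Z|Q|\le(1+\eta)\big((1+2\eta)V(\tfrac12+o(1))\tau\log\kappa\big)^{1/2}+o\big(\sqrt{V\tau\log\kappa}\big).$$
Letting $\eta\to0$ gives c). $\square$

## 5. Proof of Theorem 1.3

In this section constants may depend on $k$. By Lemma 3.1, $u\log u\sim k\log y$. We first treat Steinhaus coefficients.

Fix $\delta\le1/2$ with $1/\delta$ an integer, and a multiple $q$ of $1/\delta$. Put $\nu=\lfloor\tau/q\rfloor$, and let $B$ consist of the $(1-\delta)q\nu$ largest primes up to $y$. Cut $B$, in increasing order, into groups $B_i$ of $\nu$ primes each, indexed by $\delta q<i\le q$. Put $h_i=kq/i$ and $R=q^{-1}\sum_i h_i$.

*Step 1. Reduction to the block.* Apply (2.9) and Lemma 3.3 to an $\eta$-net, with $\omega$ running over the $\tau$-th roots of unity. In view of (3.5), letting $\eta\to0$ gives
$$M=\mathbf E\sup|G|+o(\sqrt{V\tau}).\tag{5.1}$$
This holds for both kinds of coefficients.

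In the Steinhaus case, $\omega G(z',\cdot)$ has the same law as $G(1,\cdot)$ for all $\omega$ and $z'$. By Lemma 2.2 with $t_j=c\delta j/\tau$, the torus $\mathbf T^{\tau'}$ has a $\delta$-net for $\Delta$ with $\exp O(\delta\tau\log(1/\delta))$ points. Use (2.9), and Gaussian concentration for the supremum over $z''$ at each point of this net and each $\omega$. For large $\tau$ we obtain
$$\mathbf E\sup|G|=\mathbf E\sup_{z''}\Re G(1,z'')+O\big(\sqrt{\delta\log(1/\delta)\,V\tau}\big).\tag{5.2}$$

*Step 2. The covariance.* Let $d$ be a product of $r$ primes $p_j\in B$, with $r$ fixed. By Lemma 3.1, (2.5) and $p_j\sim j\log y$,
$$\mathbf P(d\mid\mathbf n)=d^{-2\sigma}V(N/d,y)/V\sim d^{-1}(u\log u)^r\sim\prod(k/j).$$
We have $K(1,z'')=\sum_de(d)\mathbf P(d\mid\mathbf n)$. Here $d$ is composed of primes of $B$, and $e$ is multiplicative with $e(p^r)=z_p^r-z_p^{r-1}$.

Since $\sum_d4^{\Omega_B(d)}d^{-\beta}\ll_\delta1$, the terms with $\Omega_B(d)>r$ contribute $O_\delta(2^{-r})$. The terms with $d$ not squarefree contribute $o(1)$. Hence, uniformly in $z''$,
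$$K(1,z'')=\prod_{p_j\in B}\Big(1+\frac kj(z_j-1)\Big)+o(1)=K_q(z'')+O_\delta(1/q)+o(1),$$
where
$$K_q(z'')=\exp\Big(\frac1{q\nu}\sum_ih_i\sum_{p_j\in B_i}(z_j-1)\Big).$$

Let $H$ be the centered Gaussian process on $\mathbf T^B$ with covariance $q\nu\,\Re K_q(z\bar{\tilde z})$. Its existence is seen by expanding the exponential.

Both $H/\sqrt{q\nu}$ and $\sqrt{2/V}\,\Re G(1,\cdot)$ have $L^2$-increments $O_\delta(\|z-\tilde z\|_\infty)$. For the second process this follows from $\mathbf E\,\Omega_B(\mathbf n)^2\ll_\delta1$. By Dudley's theorem, for $\eta\le1/2$, the expected maximal oscillation of either process over cubes of side $\eta$ is
$$O_\delta\big(\eta\sqrt{\tau\log(1/\eta)}\big).\tag{5.3}$$
If the squared increments of two centered Gaussian vectors in $\mathbf R^J$ differ by at most $t$, their expected maxima differ by at most $\sqrt{t\log J}$ [C2]. Applying this on a grid of mesh $1/q$ gives
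$$\frac{\mathbf E\sup\Re G(1,\cdot)}{\sqrt{V\tau}}=\frac{\mathbf E\max H}{\sqrt2\,q\nu}+O_\delta\Big(\sqrt{\frac{\log q}q}\Big)+o(1).\tag{5.4}$$
Taking $\eta=1/b$ in (5.3), with $b\ge2$, also gives
$$\frac{\mathbf E\max H}{q\nu}=\frac1{bq\nu}\mathbf E\log\int e^{bH}d\mu+O_\delta\Big(\frac{\log b}b\Big).\tag{5.5}$$

*Step 3. The Parisi formula.* We use the following theorem of Chen and Mourrat [CM, Theorem 1.1 and Proposition 8.1], written for step paths.

*Let $P$ be a compactly supported probability measure on $\mathbf R^D$. Let $\xi$ be given by an absolutely convergent power series on $D\times D$ matrices, and be convex on the symmetric positive semidefinite ones. Let $H_\nu$ be a centered Gaussian field on $(\mathbf R^D)^\nu$ with covariance $\nu\,\xi(\nu^{-1}\sum_jx_j\tilde x_j^{\mathsf T})$. Put $\theta(A)=A\cdot\nabla\xi(A)-\xi(A)$. Then*
$$\lim_{\nu\to\infty}\frac1\nu\mathbf E\log\int e^{H_\nu-\frac12\mathbf EH_\nu^2}dP^{\otimes\nu}=\inf\Big\{X_{-1}+\frac12\sum_{l=0}^r(m_{l+1}-m_l)\theta(A_l)\Big\}.$$
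*The infimum is over $0=m_0<\dots<m_{r+1}=1$ and symmetric matrices $0\le A_0\le\dots\le A_r$. Here*
$$X_r=\log\int\exp\Big(\sum_lg_l\cdot x-\tfrac12x\cdot\nabla\xi(A_r)x\Big)dP(x),\qquad X_{l-1}=m_l^{-1}\log\mathbf E_{g_l}e^{m_lX_l},$$
*with an expectation when $l=0$. The $g_l$ are independent centered Gaussian vectors, and $g_0+\dots+g_l$ has covariance $\nabla\xi(A_l)$.*

The normalization $\xi(0)=0$ of [CM] is harmless, since adding a constant to $\xi$ changes both sides equally.

We apply the theorem to $bH$. A spin consists of one point of $\mathbf T\subset\mathbf R^2$ from each group, and $P$ is Haar measure. Then $\xi(A)=b^2q\,\Re e^{\Lambda(A)-R}$, where the linear form $\Lambda$ is defined by $\Lambda(x\tilde x^{\mathsf T})=q^{-1}\sum h_iz_i\bar{\tilde z}_i$ for $x=(z_i)$ and $\tilde x=(\tilde z_i)$.

On symmetric matrices $\Lambda$ is real, so $\xi$ is convex there. For $A\ge0$, put $c=e^{\Lambda(A)-R}\ge e^{-R}$. Then $\nabla\xi(A)$ is diagonal with entries $b^2ch_i$, and $\theta(A)=b^2qc(\log c+R-1)$.

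Let $c_l$ correspond to $A_l$, with $c_{-1}=0$, and put $\gamma=bm_l$ on $[c_{l-1},c_l)$. Put $a_i=\sqrt{h_i}$ and
$$F_a(x)=b^{-1}\log\int_{\mathbf T}e^{ba\,x\cdot z}d\mu(z).$$
Summation by parts shows that the first term on the right of (5.5) converges to the infimum of
$$\frac1q\sum_iT_\gamma F_{a_i}-\frac12\int_0^{c_r}\gamma(c)(\log c+R)\,dc+\frac b2\int_1^{c_r}\log c\,dc,\tag{5.6}$$
where $T_\gamma$ is now computed on $[0,c_r)$.

We may take the interval to be $[0,1)$. Indeed, for $0\le t\le b$,
$$t^{-1}\log\mathbf E\exp\big(tF_a(x+\sqrt s\,g)\big)\ge F_a(x)+ta^2s/2,$$
with equality when $t=b$. To see this, apply Jensen's inequality to the power $t/b$ under the probability measure proportional to $e^{ba\,x\cdot z}d\mu(z)$. Consequently, if $c_r<1$, extending $\gamma$ by the value $b$ leaves (5.6) unchanged. If $c_r>1$, restricting $\gamma$ to $[0,1)$ does not increase (5.6).

The constraint that $\gamma$ vanish on $[0,e^{-R})$ may also be dropped. Setting $\gamma=0$ there increases neither $T_\gamma$ nor the second term of (5.6). The limit is therefore
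$$\inf_{\gamma\in\Gamma,\ \gamma\le b}\Big\{\frac1q\sum_i\Big(T_\gamma F_{a_i}-\frac{a_i^2}2\int_0^1\gamma\Big)+\frac12\int_0^1\gamma(c)\log\frac1c\,dc\Big\}.\tag{5.7}$$

*Step 4. Passage to the limit.* We have
$$0\le\varphi_\gamma(a)\le a\sqrt{\pi/2}.\tag{5.8}$$
The first inequality follows from $|x|\ge x_1$. The second follows by applying Gaussian concentration at each step of the recursion, since all the functions involved are $a$-Lipschitz.

By Hölder's inequality, $T_\gamma(a|\cdot|)$ is convex in $a$. With (5.8), this makes it $O_\delta(b)$-Lipschitz on $[0,\sqrt{k/\delta}]$ when $\gamma\le b$. Moreover,
$$a|x|\cos(1/b)-b^{-1}\log(\pi b)\le F_a(x)\le a|x|.$$
So, uniformly in $\gamma\le b$, the average over $i$ in (5.7) equals
$$\int_\delta^1\varphi_\gamma\big(\sqrt{k/x}\big)\,dx+O_\delta\Big(\frac{\log b}b+\frac bq\Big).$$
By (5.8), extending the integral down to $0$ costs $O(\sqrt\delta)$.

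Combine (5.1), (5.2), (5.4), (5.5) and (5.7). Let $\tau\to\infty$, $q\to\infty$, $b\to\infty$ and $\delta\to0$, in this order. We obtain $M/\sqrt{V\tau}\to\mathcal P(k)$, and $\mathcal P(k)>0$ by Theorem 1.1.

*Step 5. Rademacher coefficients.* Now $G$ has real Gaussian coefficients. If $G'$ is an independent copy of $G$, then $(G+iG')/\sqrt2$ is the polynomial treated above. Jensen's inequality and (5.1) give the upper bound.

For the lower bound, split $K$ according to the value of $\mathbf n_B$. Orthogonality and the Cauchy–Schwarz inequality give, for every $r$,
$$\int\sup_{z''}|K(z',z'')|\,d\mu(z')\le\mathbf P(\Omega_B(\mathbf n)>r)+\big((\tau+1)^r/V\big)^{1/2}.$$
The first term is $O_\delta(1/r)$, and the second tends to $0$ by (3.5). So we can choose $z'$ with $\sup_{z''}|K(z'^2,z'')|\to0$.

By (3.3), the process $\Re G(z',\cdot)$ then has covariance $\frac V2\Re K(1,z''\overline{\tilde z''})+o(V)$. Hence (5.4) holds for this process too, and Steps 3 and 4 give the lower bound. $\square$

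## 6. Other results

Inequality (2.6) holds for arbitrary weights. It also settles the values $\sigma\ge1/2$, where $M$ is defined as before.

**Proposition 6.1.** *For all $N\ge2$ and $\tau\le\pi(N)$,*
$$M\asymp\frac{\sqrt y}{\log y}\Big(\log\big(2\min(y,N/y)\big)\Big)^{1/2}\quad(\sigma=\tfrac12),\qquad M\asymp\sum_{p\le y}p^{-\sigma}\quad(\sigma>\tfrac12).$$

For $\sigma=1/2$ the lower bound is due to Lifshits and Weber [LW2], who matched it for $\tau\ge(N\log\log N)^{1/2}$. For $\sigma>1/2$ the lower bound is Bohr's.

*Proof.* For $p=p_j$ we have $s_j^2\ll p^{-2\sigma}V(N/p,y)$. If $\sigma>1/2$, then $V\ll1$ and (2.6) gives the upper bound. Keeping only the prime terms of $Q$ gives the lower bound, by Jensen's inequality.

If $\sigma=1/2$, then $V(x,y)\asymp\log(2\min(x,y))$ for $x\ge1$. So
$$s_j^2\ll p^{-1}\big(\log(2\min(y,N/y))+\log(y/p)\big),$$
and (2.6) gives the upper bound. The lower bound follows from (3.2) with $\tau'=\lfloor\tau/2\rfloor$ and Khintchine's inequality. $\square$
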